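# Rotors and a counterexample to Panzer's conjecture on the Hepp bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panzer conjectured that two primitive $\phi^4$ graphs have equal Feynman periods if and only if they have equal Hepp bounds. We disprove this. The number of distinct periods sharing one Hepp bound is unbounded, and the ratio of two such periods can grow exponentially with the loop order. Equality of the Hepp bounds comes from the rotor argument of Anstee, Przytycki and Rolfsen. Inequality of the periods comes from a strict Cauchy–Schwarz inequality. No computer calculation is used.

## 1. Introduction

For a set $\gamma$ of edges of a graph, let $\ell(\gamma)$ be its loop number (first Betti number), and put $\omega(\gamma)=|\gamma|-2\ell(\gamma)$. A *$\phi^4$ graph* is a connected graph $G$ of maximum degree at most $4$ with $\omega(G)=0$ and $\omega(\gamma)>0$ for every nonempty proper edge set $\gamma$.

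If $G$ has $N$ edges, its *period* is
$$\mathcal P(G)=\int_{\mathbb R_{>0}^{N-1}}\frac{d\alpha_1\cdots d\alpha_{N-1}}{\Psi_G^2|_{\alpha_N=1}},\qquad \Psi_G=\sum_{T\text{ spanning tree}}\ \prod_{e\notin T}\alpha_e .$$
These numbers are the contributions of primitive graphs to the beta function of four-dimensional $\phi^4$ theory.

Replacing $\Psi_G$ by its largest monomial gives the *Hepp bound*. By [P, §2] it equals
$$\mathcal H(G)=\sum_{(e_1,\dots,e_N)}\ \prod_{k=1}^{N-1}\frac1{\omega(\{e_1,\dots,e_k\})},\tag{1}$$
where the sum is over all orderings of the edges.

**Conjecture** (Panzer [P, Conjecture 1.2]; see also [S2, Conjecture 3.2]). *Two $\phi^4$ graphs have equal periods if and only if they have equal Hepp bounds.*

### Previous results

The conjecture dates from 2016. Panzer [P] proved that $\mathcal H$ respects the completion, product, duality, twist and Fourier split identities of periods. He also found the conjecture in agreement with all of the more than one thousand known $\phi^4$ periods. In numerical studies the Hepp bound predicts the period to about one percent [BaS]. In 2025 Schnetz [S3] described the conjecture as supported by numerical evidence.

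The closest negative result is due to Borinsky and Schnetz [BoS, §1.6]. By computing periods they showed that the analogous statement fails in six-dimensional $\phi^3$ theory. To my knowledge no counterexample in $\phi^4$ theory was known.

### New results

Derksen's invariant $\mathcal G(G)$ records the multiset of sequences $(\ell(\{e_1,\dots,e_k\}))_{k\le N}$ over all edge orderings [D]. By (1) it determines $\mathcal H(G)$. In fact it determines every valuative invariant of the cycle matroid, including the Tutte polynomial [DF].

**Theorem 1.** *The graphs $G_{++},G_{+-},G_{--}$ defined in Section 3 are $\phi^4$ graphs with $89$ loops. They have the same $\mathcal G$-invariant, and hence the same Hepp bound, but*
$$\mathcal P(G_{+-})^2<\mathcal P(G_{++})\,\mathcal P(G_{--}).$$
*In particular their periods are not all equal, and Panzer's conjecture is false.*

**Theorem 2.** *There is a constant $c>1$ with the following property. For every $\ell\ge91$, with $n=\lfloor(\ell-3)/88\rfloor$, there are $\phi^4$ graphs $G_0,\dots,G_n$ with $\ell$ loops and the same $\mathcal G$-invariant such that $\mathcal P(G_j)=c^{\,j}\,\mathcal P(G_0)$.*

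Thus even all valuative matroid invariants together fail to determine a $\phi^4$ period up to a bounded factor.

The implication we refute is that equal Hepp bounds force equal periods. We make no claim about the reverse implication, or about the related conjecture of Panzer and Yeats on Martin sequences [PY]. We have not tried to minimize the loop order.

### Method

Rotors originate in graph theory [BSST, T]. Anstee, Przytycki and Rolfsen [APR] used them to construct links with equal polynomials. They cut a diagram into a rotationally symmetric *rotor* and an arbitrary *stator*, and expand the invariant over simple states of the stator. Each state has its own axis of symmetry. Since all reflections have the same effect on the rotor, the flip preserves every term.

We apply this argument to (1). A state is now a chain of partitions of three terminals, and every such chain has an axis of symmetry. For the period, a state is a Euclidean triangle, and a scalene triangle has no such axis. Most of the paper is spent building a $\phi^4$ rotor for which this difference provably survives integration.

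## 2. Flipping a rotor preserves the Hepp bound

**Lemma 3.** *Let $G=R\cup S$, where $R$ and $S$ are edge-disjoint and share exactly three vertices $t_1,t_2,t_3$. Suppose that $R$ has an automorphism $\rho$ permuting these terminals cyclically. Let $G'$ be obtained by reattaching $S$ to $R$ by a transposition $\mu$ of the terminals. Then $\mathcal G(G)=\mathcal G(G')$.*

*Proof.* Edge sets $A\subseteq R$ and $B\subseteq S$ induce partitions $\pi_A,\pi_B$ of the terminals by connectivity. Euler's formula gives
$$\ell_G(A\cup B)=\ell(A)+\ell(B)+3-|\pi_A|-|\pi_B|+|\pi_A\vee\pi_B|.\tag{2}$$
The same formula holds in $G'$ with $\mu\pi_B$ in place of $\pi_B$.

Fix an ordering of the edges of $S$. Its initial segments $B$ give a chain of partitions $\pi_B$. The chain contains at most one partition with two blocks, so some transposition $\tau$ fixes all of its members. Choose $k$ with $\mu\tau=\rho^k$ on the terminals. Then $\mu\pi_B=\rho^k\pi_B$ for every initial segment $B$. By (2),
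$$\ell_{G'}(\rho^kA\cup B)=\ell_G(A\cup B)\qquad\text{for all }A\subseteq R.$$

Now consider the orderings of all edges that restrict to the fixed ordering of $S$. Applying $\rho^k$ to the edges of $R$ is a bijection from these orderings of $G$ to those of $G'$. It preserves the sequence of loop numbers. ∎

## 3. The graphs

Let $i,j,k$ range over $\{1,2,3\}$, with $i+1$ read modulo $3$. The *half graph* $A_+$ has the following edges.

| Part | Edges |
|---|---|
| stator | $t_1t_2,\ xt_1,\ xt_3,\ yt_2,\ zt_3,\ xy,\ yz,\ zx,\ y\infty,\ z\infty$ |
| probe | $t_ia_i,\ \ a_iv_{ki},\ \ v_{ki}u_{kj}$ |
| ring | $t_ib_i,\ b_ic_i,\ c_id_i,\ d_ib_i,\ c_ib_{i+1},\ c_iu_{41},\ d_iu_{42},\ d_iu_{43}$ |

It has $39$ vertices besides $\infty$. The twelve *ports* $u_{kj}$, $1\le k\le4$, have degree $3$. The vertex $\infty$ has degree $2$, and all other vertices have degree $4$. The half graph $A_-$ is obtained by interchanging $t_1$ and $t_2$ in the stator edges only.

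For signs $\epsilon,\epsilon'$, build a graph $\Gamma_{\epsilon\epsilon'}$ as follows.

1. Take $A_\epsilon$ and a primed copy of $A_{\epsilon'}$, and identify their vertices $\infty$.
2. Add twelve vertices $w_{kj}$, $1\le k\le 4$, and join $w_{kj}$ to $u_{kj}$ and $u'_{kj}$.
3. Add the four triangles $w_{k1}w_{k2}w_{k3}$.

The result is $4$-regular with $91$ vertices. Put
$$G_{\epsilon\epsilon'}=\Gamma_{\epsilon\epsilon'}-\infty .$$
This graph has $90$ vertices, $178$ edges and $89$ loops.

Let $S$ be the unprimed stator with $\infty$ deleted, and let $R$ consist of all other edges of $G_{\epsilon\epsilon'}$. Send $i\mapsto i+1$ on $t_i,a_i,v_{ki},b_i,c_i,d_i$ and fix all other vertices of $R$. This is an automorphism of $R$. The same holds on the primed side. By Lemma 3, all the graphs $G_{\epsilon\epsilon'}$ have the same $\mathcal G$-invariant.

For a vertex set $X$, let $e(X)$ count the edges inside $X$ and $\delta(X)$ the edges leaving it. In a $4$-regular graph $\delta(X)=4|X|-2e(X)$. Call such a graph *primitive* if
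$$\delta(X)\ge6,\quad\text{equivalently}\quad e(X)\le 2|X|-3,\tag{3}$$
whenever both $X$ and its complement have at least two vertices. Deleting a vertex from a primitive graph gives a $\phi^4$ graph [S1, Proposition 2.6].

**Lemma 4.** *Each $\Gamma_{\epsilon\epsilon'}$ is primitive.*

*Proof.* We use two operations that preserve primitivity.

*Pinching.* Subdivide two vertex-disjoint edges and identify the two new vertices to one vertex $v$. To check (3), assume $v\notin X$. Then $\delta(X)$ has not decreased. So (3) holds unless the complement of $X$ consists of $v$ and one other vertex. That pair spans at most one edge, so (3) holds then too.

*Insertion.* Call a graph $Q$ a *block* if it has at least three vertices, maximum degree at most $4$, exactly $2|Q|-3$ edges, and $e(Y)\le2|Y|-3$ whenever $|Y|\ge2$. Delete three pairwise vertex-disjoint edges from a primitive graph. Join their six ends to $Q$ by six connecting edges, in any way that gives a $4$-regular graph.

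To check (3), write $X=X_0\cup Y$ with $Y\subseteq Q$ and $X_0$ in the old graph. Suppose that $X_0$ contains $m$ of the six ends. The deleted edges contributed at most $\min(m,6-m)$ to the old cut of $X_0$.

Suppose $|Y|\ge2$, and let $n$ connecting edges meet $Y$. Then at least $6-n$ edges of $Q$ and at least $n-m$ connecting edges are cut, for a total of at least $6-m$. Symmetrically, if $|Q\setminus Y|\ge2$, at least $m$ new edges are cut. One of these cases applies, so $\delta(X)\ge\delta_{\rm old}(X_0)$.

This proves (3) unless $|X_0|\le1$, after complementing $X$ if necessary. In that case $e(X)\le 2|X|-3$, because $Q$ is a block and an old vertex has at most one edge to $Q$.

*The blocks we need.* The triangle and $K_{3,3}$ are blocks. So is the *ring block*, induced on the vertices $b_i,c_i,d_i,u_{4j}$, which has $12$ vertices and $21$ edges.

To see this, suppose that $Y$ is a minimal set in the ring block with $|Y|\ge 2$ and $e(Y)\ge2|Y|-2$. Then $Y$ induces minimum degree at least $3$, and
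$$\sum_{v\in Y}(4-\deg_Yv)\le4 .$$
If $Y$ contained no $d_i$, it would contain no $b_i$, then no $c_i$, and hence nothing. So $Y$ contains some $d_i$, hence $u_{42}$ or $u_{43}$, and hence every $d_i$. Each $d_i$ forces $b_i$ or $c_i$ into $Y$, and $b_i$ forces $c_i$. Thus $Y$ contains all $c_i$ and $d_i$.

Each of the other six vertices has exactly three neighbours in the block, all among the $c_i,d_i$. It accounts for $1$ in the displayed sum if it lies in $Y$, and for $3$ otherwise. So the sum is at least $6$, a contradiction.

*The construction.* Start with the cycles $\infty t_1t_2t_3$ and $\infty t_1't_2't_3'$ and the edges $t_it_j'$ for $i\ne j$. This is a simple $4$-regular graph on seven vertices. It is primitive because one side of any cut has at most three vertices.

Pinch $t_1\infty$ and $t_2t_3$ to create $z$. Then pinch $t_2z$ and $t_3\infty$ to create $y$, and pinch $t_1z$ and $t_3y$ to create $x$. Do the same on the primed side. This builds both stators.

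The six edges $t_it'_j$ form two perfect matchings. Into the first, insert in series a ring block, a triangle and another ring block. Into the second, insert a $K_{3,3}$ with sides $\{a_i\}$ and $\{a'_i\}$. Split the nine edges of this $K_{3,3}$ into three perfect matchings. Into each, insert in series a $K_{3,3}$, a triangle and another $K_{3,3}$. Since the connecting edges may be attached arbitrarily, this produces each $\Gamma_{\epsilon\epsilon'}$, up to relabelling the terminals. ∎

## 4. Amplitudes

We use the position-space formula [S1, Theorem 2.7]. Place any two vertices of a $\phi^4$ graph $G$ at $0$ and at a unit vector $\mathbf e\in\mathbb R^4$. Then
$$\mathcal P(G)=\int\prod_{vv'\in E(G)}\frac1{|x_v-x_{v'}|^2}\ \prod_{v\text{ not fixed}}\frac{d^4x_v}{\pi^2}.\tag{4}$$
From now on a vertex and its position have the same name.

Let $\mathbb S$ be the round $4$-sphere of diameter $1$, with chordal distance. Put
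$$D(p,q)=D_p(q)=|p-q|^{-2},\qquad \mathsf Df(p)=\int_{\mathbb S}D(p,q)f(q)\,dq .$$
Up to a constant, $D$ is the Green function of the conformal Laplacian. So there is a differential operator $\mathsf L$ with $\mathsf D\mathsf Lf=f$ for all smooth $f$. Testing against products $\mathsf Lf_1\otimes\dots\otimes\mathsf Lf_n$ shows that
$$\mathsf D^{\otimes n}\text{ is injective on }L^1(\mathbb S^n).\tag{5}$$

Given a graph with some vertices declared external, its *amplitude* is the integral of $\prod_{vv'}D(v,v')$ over the internal vertices.

Stereographic projection multiplies $|p-q|^2$ by $\Omega(p)\Omega(q)$ and volume by $\Omega^4$, where $\Omega(p)=(1+|p|^2)^{-1}$. The squared distance to the pole is $\Omega(p)$. These factors cancel at an internal vertex of degree $4$.

Suppose, then, that all internal vertices have degree $4$ and one external vertex is at the pole. The amplitude on $\mathbb S$ equals the *flat* amplitude in $\mathbb R^4$, with that vertex deleted, times $\prod\Omega(v)^{-\deg v}$ over the other external vertices. We keep $\infty$ at the pole.

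The next lemma is standard power counting, in a form that we will need.

**Lemma 5.** *Suppose that a graph has at least one external vertex, has $n\geq1$ internal vertices, and satisfies $e(X)\le2|X|-3$ whenever $|X|\ge2$. Then for some $\eta>0$ its integrand is bounded in $L^{1+\eta}(\mathbb S^n)$, locally uniformly in pairwise distinct external positions. In particular its amplitude is finite and continuous at such positions.*

*Proof.* Given a configuration, examine all pairs of points in order of increasing distance. Keep a pair if it creates neither a cycle nor a path between two external vertices. This gives a forest $F$ with one external vertex in each tree, and with edge lengths $r_1\le\dots\le r_n\le1$.

If a graph edge joins two different trees, its ends are connected to distinct external vertices by forest edges no longer than itself. So its length is bounded below.

Any other graph edge has length at least $r_j$, where $j$ is the step at which its ends become connected. Let $m_j$ count the graph edges whose ends are connected after step $j$. The hypothesis gives $m_j\le2j-1$. Hence $2m_j\le aj$ with $a=4-2/n$. By summation by parts, the integrand is at most
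$$C\prod_jr_j^{-2(m_j-m_{j-1})}\le C\prod_jr_j^{-a}\le C\sum_F\prod_{vv'\in F}|v-v'|^{-a},$$
where the sum is over all such forests. If $a(1+\eta)<4$, integrating leaf by leaf gives the bound. Continuity follows by uniform integrability. ∎

By Lemma 4, this applies to every subgraph of $\Gamma_{\epsilon\epsilon'}$ that omits at least two vertices.

Write $t=(t_1,t_2,t_3)$ and $f^\mu(t)=f(t_2,t_1,t_3)$. Let $g(t)$ be the amplitude of the stator of $A_+$. Let $h(t)$ be the amplitude of the ring, which also depends on the ports $u_{4j}$. With the ports and $\infty$ external, the half graphs have amplitudes
$$\Phi_+(u)=\int g\,h\,\varphi^{\otimes3}\,dt,\qquad \Phi_-(u)=\int g^\mu\,h\,\varphi^{\otimes3}\,dt,\tag{6}$$
where the probe contributes
$$\varphi=\mathsf D(B_1B_2B_3),\qquad B_k=\mathsf D(D_{u_{k1}}D_{u_{k2}}D_{u_{k3}}).\tag{7}$$

Our aim is to show that $\Phi_+$ and $\Phi_-$ are not proportional. The next three sections treat the three factors in (6).

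## 5. The stator is chiral

Let $g_{\rm ev}$ and $g_{\rm odd}$ be the sums of $g$ over the even and the odd permutations of its arguments. The flat and spherical versions of $g$ differ by a symmetric positive factor. In particular $g_{\rm ev}=g_{\rm odd}$ at every equilateral triangle in $\mathbb R^4$.

**Lemma 6.** *We have $g_{\rm ev}\ne g_{\rm odd}$ almost everywhere.*

*Proof.* Work in $\mathbb R^4$ and put $s_{ij}=|t_i-t_j|^2$. Then $g=g_1/s_{12}$, where
$$g_1=\int I\,dx\,dy\,dz,\qquad I^{-1}=|x-t_1|^2|x-t_3|^2|y-t_2|^2|z-t_3|^2|x-y|^2|y-z|^2|z-x|^2 .$$

*Step 1: a moment of the wheel.* Set $t_1=t_2=o=0$ and $t_3=\mathbf e$. We claim that
$$\int\Big(1+\frac1{|x|}\Big)I<\infty,\qquad \int\frac{\mathbf e\cdot x}{|x|^2}\,I>\frac12\int I.\tag{8}$$

Here $I$ is the integrand (4) of the wheel with hub $x$ and rim $o,y,z,t_3$. The two weights are the similarity invariants
$$\frac{|t_3-o|}{|x-o|}\qquad\text{and}\qquad\frac{(t_3-o)\cdot(x-o)}{|x-o|^2}.$$
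Modulo translations, the wheel integrand defines a measure invariant under rotations and dilations. So, as in (4), we may instead fix $x=0$ and $o=\mathbf e$.

We use the Gegenbauer technique [CKT]. Write the other rim vertices as $e^\tau\xi$ with $\xi\in S^3$, and give $S^3$ total mass $1$. Up to a constant, the integrand becomes a product over the four rim edges of
$$K(\tau,\theta)=\frac1{2\cosh\tau-2\cos\theta}=\sum_{n\ge1}e^{-n|\tau|}\chi_n(\theta),\qquad\chi_n(\theta)=\frac{\sin n\theta}{\sin\theta}.$$
Here $\tau$ is the difference of the logarithmic radii of the ends, and $\theta$ is the angle between them.

The $\chi_n$ are orthonormal and satisfy $\chi_n*\chi_m=\delta_{nm}\chi_n/n$. Integrating out $y$ and $z$ therefore gives
$$K^{*3}=\sum_{n\ge1} j_n(\tau)\chi_n(\theta),\qquad j_n(\tau)=\frac{3+3n|\tau|+n^2\tau^2}{2n^4}\,e^{-n|\tau|}.$$
The remaining vertex $t_3$ has density $K\cdot K^{*3}$, with total mass
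$$Z=\sum_n\int_{\mathbb R}e^{-n|\tau|}j_n\,d\tau=\tfrac52\zeta(5).$$

The first weight is at most $1+e^\tau$. It is integrable because $\int j_n\,d\tau=8/n^5$. The second weight is $1-e^\tau\cos\theta$. Since $2\cos\theta\,\chi_n=\chi_{n+1}+\chi_{n-1}$ and $\chi_0=0$,
$$\int e^\tau\cos\theta\;K\cdot K^{*3}=\frac12\int_{\mathbb R}\cosh\tau\,e^{-2|\tau|}j_1\,d\tau+\sum_{n\ge2}\int_{\mathbb R}\cosh^2\!\tau\,e^{-n|\tau|}j_n\,d\tau .$$
The first term is $\frac14\big(\frac52+\frac{31}{32}\big)=\frac{111}{128}$. The sum is at most $8(\zeta(5)-1)<0.3$. The total is less than $5/4<Z/2$, which proves (8).

*Step 2: continuation in the $s_{ij}$.* Write each of the seven factors of $I$ as $|p|^{-2}=\int_0^\infty e^{-\alpha|p|^2}d\alpha$, and perform the Gaussian integrals over $x,y,z$. This gives $g_1=f(s_{12},s_{13},s_{23})$, where
$$f(s)=\int e^{-\gamma_{12}s_{12}-\gamma_{13}s_{13}-\gamma_{23}s_{23}}\,d\nu(\alpha).$$
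The measure $\nu$ is positive. The coefficients $\gamma_{ij}(\alpha)$ are nonnegative, because a Schur complement of a weighted graph Laplacian is again one.

The function $f$ is nonincreasing in each variable and homogeneous of degree $-1$. By (8), $f(0,1,1)<\infty$. Hence $f$ is finite on $[0,\infty)\times(0,\infty)^2$. It is real analytic on the open octant, and $f(0,\cdot,\cdot)$ is real analytic on the open quadrant.

We also need that, for fixed $a,b>0$,
$$rf(a,r,b)\to0\quad\text{and}\quad rf(a,b,r)\to0\qquad\text{as }r\to0.\tag{9}$$
Fix $t_2,t_3$ with $0<s_{23}<\min(a,b)$. Write $g_1=\int|x-t_1|^{-2}\varrho(x)\,dx$, with $\varrho\ge0$ independent of $t_1$. For small $r$, monotonicity gives $f(a,r,b)\le g_1$ whenever $|t_1-t_3|^2=r$. Averaging over this sphere by Newton's theorem yields
$$rf(a,r,b)\le\int\min\big(1,r|x-t_3|^{-2}\big)\varrho(x)\,dx .$$
This tends to $0$ by dominated convergence. The other limit follows in the same way, using the single edge at $t_2$.

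*Step 3: conclusion.* Suppose that $g_{\rm ev}-g_{\rm odd}$ vanishes on a set of positive measure. By analyticity, its expression in terms of $f$ vanishes on the whole open octant. Multiply that expression by $s_{12}$ and let $s_{12}\to0$. Four of the six terms disappear by (9), leaving
$$f(0,a,b)=f(0,b,a).$$
Euler's relation now gives $-\partial_2f(0,1,1)=\frac12f(0,1,1)$.

On the other hand, take $t_1=r\mathbf e$, $t_2=0$ and $t_3=\mathbf e$, so that $s=(r^2,(1-r)^2,1)$. For fixed $\alpha$, differentiate the Gaussian integral at $r=0$, and then integrate over $\alpha$. The first part of (8) justifies Fubini's theorem, and we obtain
$$-\partial_2f(0,1,1)=\int\frac{\mathbf e\cdot x}{|x|^2}\,I .$$
This contradicts the second part of (8). ∎

## 6. The ring is chiral

The function $h$ is invariant under cyclic permutations of $t$.

**Lemma 7.** *For any distinct $u_{41},u_{42},u_{43}$, we have $h\ne h^\mu$ on a set of positive measure.*

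*Proof.* We have $h=\mathsf D^{\otimes3}\big[\kappa(b_1,b_2)\kappa(b_2,b_3)\kappa(b_3,b_1)\big]$, where
$$\kappa(b,b')=\iint D(b,c)D(b,d)D(c,d)D(c,b')D(c,u_{41})D(d,u_{42})D(d,u_{43})\,dc\,dd .$$
Suppose that $h=h^\mu$ almost everywhere. By (5) and Lemma 5,
$$\kappa(b_1,b_2)\kappa(b_2,b_3)\kappa(b_3,b_1)=\kappa(b_2,b_1)\kappa(b_1,b_3)\kappa(b_3,b_2)\tag{10}$$
for all distinct $b_1,b_2,b_3$ different from the three ports.

Conformal factors cancel in (10). So we may project from $u_{43}$ and normalize $u_{42}=0$ and $u_{41}=\mathbf e$. Then
$$\kappa(b,b')=\int_{\mathbb R^4}\frac{J(b,c)\,dc}{|c-b'|^2|c-\mathbf e|^2},\qquad J(b,c)=\frac1{|b-c|^2}\int_{\mathbb R^4}\frac{dp}{|p|^2|p-b|^2|p-c|^2}.$$

Write $\asymp$ for equality up to factors bounded above and below by positive constants. Decomposing into dyadic shells shows that the last integral is $\asymp M^{-2}(1+\log(M/m))$, where $M$ and $m$ are the largest and smallest distances among $0,b,c$. Together with homogeneity, this gives
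$$J(b,c)\asymp|c|^{-4}\log\frac{|c|}{|b|}\qquad\text{for }|c|\ge2|b|,\tag{11}$$
$$\int_{|c|\le2|b|}J(b,c)\,dc\le C,\qquad \int_{|c|\le2|b|}\frac{J(b,c)}{|c-b'|^2}\,dc\le\frac C{|b|^2}\quad\text{for }|b'|\le\tfrac12|b|.\tag{12}$$

Fix $b_3\notin\{0,\mathbf e\}$. Take $|b_1|=r^2$ and $|b_2|=r$, let $r\to0$, and put $L=\log(1/r)$. We estimate the six factors of (10).

* We have $\kappa(b_3,b_1)\asymp\kappa(b_3,b_2)\asymp1$, since $J(b_3,\cdot)$ has only a logarithmic singularity at $0$.
* We have $\kappa(b_1,b_3)\asymp\kappa(b_2,b_3)\asymp L^2$. By (11) and (12), a small fixed ball about $0$ contributes $\asymp L^2$, and its complement contributes $O(L)$.
* We have $\kappa(b_2,b_1)=O(r^{-2})$, by (11) and (12).
* We have $\kappa(b_1,b_2)\ge C^{-1}r^{-2}L^2$, by (11) on the shell $2r^2\le|c|\le r$.

The left side of (10) is thus at least a constant times $r^{-2}L^4$, while the right side is $O(r^{-2}L^2)$. This is a contradiction. ∎

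## 7. The probe detects every symmetric function

The probe applies the same function $\varphi$ to all three terminals, as rotational symmetry requires. We show that it nevertheless loses no symmetric information. Let $\operatorname{Sym}m$ denote the sum of $m$ over all six permutations of its arguments.

**Lemma 8.** *Let $m\in L^{1+\eta}(\mathbb S^3)$ for some $\eta>0$, where $\mathbb S^3=\mathbb S\times\mathbb S\times\mathbb S$. Let $Z\subset\mathbb S$ be finite. Suppose that $\int m\,\varphi^{\otimes3}=0$ for every choice of nine distinct ports outside $Z$ in (7). Then $\operatorname{Sym}m=0$ almost everywhere.*

*Proof.* *Step 1: a continuous form.* Let $L^{2-}=\bigcap_{q<2}L^q$ and $L^{\infty-}=\bigcap_{q<\infty}L^q$. For $p\in\mathbb S$ put
$$\mathcal X_p=L^{2-}(\mathbb S)\cap L^{\infty-}_{\rm loc}(\mathbb S\setminus p),\qquad \mathcal Y_p=L^1(\mathbb S)\cap L^{2-}_{\rm loc}(\mathbb S\setminus p).$$
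Convergence in these spaces means convergence in each of the indicated norms.

Since $D_p\in L^{2-}$, Young's inequality shows that $\mathsf D$ maps $L^1\to L^{2-}$ and $L^{2-}\to L^{\infty-}$ continuously. Splitting a function into parts near and away from $p$ shows that $\mathsf D:\mathcal Y_p\to\mathcal X_p$ is continuous.

Fix distinct points $p_1,p_2,p_3\notin Z$, and put $M=\mathsf D^{\otimes3}m$. For $F_k$ in the algebraic tensor cube of $\mathcal X_{p_k}$, define the trilinear form
$$\Lambda(F_1,F_2,F_3)=\int M(a)F_1(a)F_2(a)F_3(a)\,da,\qquad a=(a_1,a_2,a_3).$$
If $F_k=f_{k1}\otimes f_{k2}\otimes f_{k3}$, this equals $\int m\cdot\bigotimes_i\mathsf D(f_{1i}f_{2i}f_{3i})$. The $p_k$ are distinct, so $f_{1i}f_{2i}f_{3i}\in L^{2-}$. By Hölder's inequality the integral converges absolutely and is jointly continuous in the nine functions $f_{ki}$. The hypothesis says that
$$\Lambda(B_1^{\otimes3},B_2^{\otimes3},B_3^{\otimes3})=0.\tag{13}$$

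*Step 2: linearization.* Choose pairwise disjoint closed balls $E_1,E_2,E_3$ that avoid $Z\cup\{p_1,p_2,p_3\}$. We treat each argument of $\Lambda$ in the same way, and omit its index $k$.

Place its three ports at $p$, $p'$ and $u\in E$, and let $p'\to p$. Put
$$V=D_pD_{p'},\qquad L=\int V,\qquad\theta_u=\frac{D_u}{D(p,u)}-1 .$$
Then
$$\frac{B}{D(p,u)}=L\,\mathsf D(V/L)+\mathsf D(V\theta_u),\tag{14}$$
and the first summand does not depend on $u$.

As $p'\to p$ we have $L\to\infty$. The probability density $V/L$ tends to $0$ uniformly outside each neighbourhood of $p$. The map $q\mapsto D_q$ is continuous into $L^{2-}$, and $D$ is smooth off the diagonal. Hence $\mathsf D(V/L)\to D_p$ in $\mathcal X_p$.

The function $\theta_u$ is smooth near $p$ and vanishes at $p$. So near $p$ we have $|V\theta_u|(q)\le C|q-p|^{-1}|q-p'|^{-2}$, which is bounded in $L^{5/4}$. It follows that $V\theta_u\to D_p^2\theta_u$ in $\mathcal Y_p$. Therefore
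$$\mathsf D(V\theta_u)\to\beta_u:=\mathsf D(D_p^2\theta_u)\quad\text{in }\mathcal X_p .$$

Take the difference of the tensor cubes of (14) at two points $u,\tilde u\in E$, and divide by $L^2$. The terms of order $L^3$ cancel. Inside $\Lambda$, the result tends to $T(\beta_u-\beta_{\tilde u})$, where
$$T(f)=f\otimes D_p\otimes D_p+D_p\otimes f\otimes D_p+D_p\otimes D_p\otimes f .$$
Doing this in all three arguments of (13) gives
$$\Lambda\big(T_1(\beta_{u_1}-\beta_{\tilde u_1}),\,T_2(\beta_{u_2}-\beta_{\tilde u_2}),\,T_3(\beta_{u_3}-\beta_{\tilde u_3})\big)=0\qquad(u_k,\tilde u_k\in E_k).\tag{15}$$

*Step 3: arbitrary test functions.* Let $f$ be smooth and supported in $E$. Put $\psi=\mathsf Lf/D_p^2$ and $\chi=D_p\,\mathsf L\psi$. Both are smooth and supported in $E$. Since $\mathsf D\mathsf L$ is the identity,
$$\int\chi=\psi(p)=0,\qquad\int\chi(u)\theta_u\,du=\psi,\qquad\int\chi(u)\beta_u\,du=\mathsf D(D_p^2\psi)=f .$$
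The functions $\beta_u$ with $u\in E$ are bounded in $\mathcal X_p$. So we may integrate (15) against three such weights $\chi_k(u_k)$. This gives
$$\Lambda(T_1f_1,T_2f_2,T_3f_3)=0$$
for all smooth $f_k$ supported in $E_k$.

Write $f_k=D_{p_k}\lambda_k$ and $U=D_{p_1}D_{p_2}D_{p_3}$. Then $T_kf_k(a)=\prod_iD_{p_k}(a_i)\cdot\sum_i\lambda_k(a_i)$. The $\lambda_k$ have disjoint supports, so the last identity becomes
$$\int(\operatorname{Sym}M)(a)\prod_{k=1}^3U(a_k)\lambda_k(a_k)\,da=0 .$$
Hence $\operatorname{Sym}M=0$ almost everywhere on $E_1\times E_2\times E_3$. Countably many such products cover almost all triples. Thus $\mathsf D^{\otimes3}\operatorname{Sym}m=0$, and (5) finishes the proof. ∎

## 8. Proofs of the theorems

**Proof of Theorem 1.** Section 3 shows that the three graphs are $\phi^4$ graphs with $89$ loops and equal $\mathcal G$-invariants. It remains to compare the periods. We use reflection positivity, in the sense familiar for graph parameters [FLS].

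Let $W_\pm(w)$ be the flat amplitude of $A_\pm$ together with the twelve edges $u_{kj}w_{kj}$, with the $w_{kj}$ external. Let $C(w)>0$ be the product of the propagators of the four middle triangles. Fix $w_{11}=0$ and $w_{12}=\mathbf e$ in (4). Then
$$\mathcal P(G_{\epsilon\epsilon'})=\pi^{-176}\int C(w)\,W_\epsilon(w)\,W_{\epsilon'}(w)\,dw ,$$
and all these integrals are finite. The Cauchy–Schwarz inequality gives the theorem, unless $W_+=\lambda W_-$ almost everywhere for some $\lambda>0$.

Suppose that this is so. By continuity and covariance under similarities, $W_+=\lambda W_-$ at all configurations of distinct points. On the sphere this says $\mathsf D^{\otimes12}(\Phi_+-\lambda\Phi_-)=0$. Lemma 5, with only $\infty$ external, shows that $\Phi_\pm\in L^1$. By (5) and continuity, $\Phi_+=\lambda\Phi_-$ whenever the ports and $\infty$ are distinct.

Fix distinct $u_{41},u_{42},u_{43}\ne\infty$, and put
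$$m=(g-\lambda g^\mu)\,h .$$
Apply Lemma 5 to the union of the stator and the ring, with the $t_i$ internal. With Jensen's inequality it gives $m\in L^{1+\eta}$. By (6) and Lemma 8, $\operatorname{Sym}m=0$. Since $h$ is cyclically invariant, this reads
$$(g_{\rm ev}-\lambda g_{\rm odd})\,h+(g_{\rm odd}-\lambda g_{\rm ev})\,h^\mu=0.\tag{16}$$

By continuity, (16) holds for all distinct $t_1,t_2,t_3$ outside $\{\infty,u_{41},u_{42},u_{43}\}$. At an equilateral triangle we have $g_{\rm ev}=g_{\rm odd}>0$ and $h+h^\mu>0$. So $\lambda=1$, and (16) becomes
$$(g_{\rm ev}-g_{\rm odd})(h-h^\mu)=0 .$$
This contradicts Lemmas 6 and 7. ∎

**Proof of Theorem 2.** Call an edge of a $\phi^4$ graph *free* if both of its ends have degree $3$. Given two $\phi^4$ graphs, identify a free edge of one with a free edge of the other, and delete that edge. This $2$-sum is Schnetz's product of the completed graphs along triangles through $\infty$. By [S1, Theorem 2.10] it is a $\phi^4$ graph, and its period is the product of the two periods. The quantity $\ell-1$ is additive.

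Each $G_{\epsilon\epsilon'}$ has the two disjoint free edges $yz$ and $y'z'$. The graph $K_4$ and the wheel with four spokes also have two disjoint free edges each. So copies of these graphs can be joined in a chain. They contribute $88$, $2$ and $3$, respectively, to $\ell-1$.

By Theorem 1, two of our three graphs, say $G'$ and $G''$, satisfy $\mathcal P(G'')=c\,\mathcal P(G')$ with $c>1$. Let $G_j$ be a chain of $j$ copies of $G''$ and $n-j$ copies of $G'$, followed by a fixed chain of copies of $K_4$ and the wheel. Since $\ell-1-88n\ge2$ is a sum of twos and threes, this last part can be chosen so that $G_j$ has $\ell$ loops. Use the same identifications of labelled vertices for every $j$. Then $\mathcal P(G_j)=c^{\,j}\,\mathcal P(G_0)$.

Lemma 3 still applies to each stator in the chain. Everything attached at its vertices $y,z$ is counted as part of $S$, and everything attached on the other side is fixed by $\rho$. Hence all the $G_j$ have the same $\mathcal G$-invariant. ∎

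The same argument gives an explicit pair with a known order of periods. The $2$-sum of $G_{++}$ and $G_{--}$ and the $2$-sum of two copies of $G_{+-}$ both have $177$ loops. They have the same Hepp bound, and the first has strictly larger period.
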